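\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\V}{\mathbf V}
\newcommand{\Arr}{\mathcal A}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ii}{\mathrm i}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\AND}{\qquad\text{and}\qquad}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=12mm}

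\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Twisted products and the identities of generalised matrix inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that, for every $n\geq2$, the identities of $n\times n$ complex matrices under multiplication and Moore--Penrose inversion have no finite basis, whether or not conjugate transposition is included in the signature. Auinger, Dolinka and Volkov established this for $n=2$, leaving larger $n$ open. Our proof works over every involutory field for which Moore--Penrose inversion is everywhere defined, and it gives the same conclusion for the Drazin inverse over every infinite field. In characteristic $0$ we prove more: the identities of $n\times n$ matrices are not finitely based even relative to those of $(n+1)\times(n+1)$ matrices, and there are continuum many varieties between the two. The witnesses are finite regular star-monoids, constructed as twisted products from a twisting that is a coboundary on every submonoid with few generators.

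\medskip\noindent
\emph{Keywords}: Moore--Penrose inverse, Drazin inverse, finite basis problem, twisted products, star-regular monoids, regular star-monoids.

\medskip\noindent
MSC: 20M07, 15A09, 20M17, 08B05.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

The \emph{Moore--Penrose inverse} of a complex matrix $a$ is the unique matrix $a^+$ for which $aa^+a=a$, $a^+aa^+=a^+$, and both $aa^+$ and $a^+a$ are Hermitian \cite{Penrose}. These conditions are identities in the operations $\cdot$, ${}^*$ and ${}^+$, and they led Drazin to the abstract class of \emph{$*$-regular semigroups} \cite{Drazin79}. Matrices of a fixed size obey further identities. For example, the column spaces of the powers of an $n\times n$ matrix stabilise by the $n$th power, and this is expressed by the law $x^n(x^n)^+=x^{n+1}(x^{n+1})^+$. The \emph{finite basis problem} asks whether all identities of $n\times n$ matrices follow from finitely many of them.

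For multiplication alone the answer is known. Over an infinite field every identity follows from associativity \cite{GM}, while over a finite field there is no finite basis for $n\geq2$, by theorems of Volkov~\cite{Volkov89} and Sapir \cite{Sapir}; a recent overview is given in \cite{HLV}. Auinger, Dolinka and Volkov \cite{ADV} studied the problem in the presence of unary operations. For transposition over a finite field they proved that there is no finite basis in any dimension $n\geq2$. For Moore--Penrose inversion of complex matrices, with or without conjugate transposition, they proved the same for $n=2$ only. To the best of our knowledge the problem has remained open for every $n\geq3$.

The obstacle is a structural one. The critical semigroup method of \cite{ADV,Volkov89} compares the groups in a variety with the groups that can be built from its projections. When $n=2$ the singular projections have rank at most $1$, and so they only give rise to abelian groups. When $n\geq3$ the projections of rank $2$ give rise to non-abelian free groups, and there is no group law left to exploit.

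Our approach comes from the work of East and Azeef Muhammed \cite{EA} on involutions of \emph{twisted products}, a construction introduced in \cite{EGPR}. A twisted product attaches labels to the elements of a monoid $S$, and perturbs the multiplication of labels by a cocycle $\Phi$, called a twisting. The idea we take from \cite{EA} is that a twisted product can inherit an involution and Moore--Penrose inverses from $S$, and that this is controlled by coboundary equations between $\Phi$ and a function on~$S$. We use it to build regular $*$-monoids that cannot be told apart from matrix monoids by a small number of variables. The twisting will be a coboundary on every submonoid with few generators, but not on the whole monoid.

We address two questions:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item \label{Q1} Are the identities of $n\times n$ matrices with a generalised inverse finitely based?
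\item \label{Q2} If not, do finitely many suffice once all identities of $(n+1)\times(n+1)$ matrices are assumed?
\end{enumerate}
For complex matrices both answers are negative for every $n\geq2$. This is so for the Moore--Penrose inverse, and also for the Drazin inverse.

Section \ref{sect:prelim} contains background, together with a version of the twisted product in which the labels may come from a non-abelian group. In Section \ref{sect:S} we construct a finite regular $*$-monoid $S$ from $n\times n$ matrices, and define its twisting. In Section \ref{sect:T} we show that the small subalgebras of the resulting twisted product $T$ can be untwisted (Theorem \ref{thm:local}), and that $T$ nevertheless violates an identity of $n\times n$ matrices (Theorem \ref{thm:identity}). Question \ref{Q1} is answered in Section \ref{sect:NFB}, by Theorem~\ref{thm:MP} for the Moore--Penrose inverse and by Theorem \ref{thm:Drazin} for the Drazin inverse. In Section \ref{sect:next} we show that, in characteristic $0$, the monoid $T$ satisfies every identity of $(n+1)\times(n+1)$ matrices. This answers Question \ref{Q2} (Theorem \ref{thm:relative}), and leads to continuum many varieties between consecutive dimensions (Theorem \ref{thm:continuum}).

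Three ingredients are due to \cite{ADV,Volkov89}: the use of critical semigroups, the device of hiding a group element in a long cycle, and the use of commutativity in rank $1$. The critical semigroups in those papers are Rees matrix semigroups. What is new here is a monoid with elements of every rank in which such a cycle can be hidden, an identity that detects the cycle in dimension $n$, and a realisation of the twisting in dimension $n+1$.

\section{Preliminaries}\label{sect:prelim}

This section fixes notation for generalised inverses (Section \ref{subsect:inv}), matrices (Section \ref{subsect:mat}), varieties (Section \ref{subsect:var}) and twisted products (Section \ref{subsect:tw}). Standard references are \cite{BG,BS}. Throughout the paper, $n\geq2$ is a fixed integer.

\subsection{Semigroups and generalised inverses}\label{subsect:inv}

Let $S$ be a semigroup with an involution ${}^*$. We call $S$ \emph{$*$-regular} if for each $a\in S$ the equations
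\begin{equation}\label{eq:Penrose}
axa=a,\qquad xax=x,\qquad (ax)^*=ax,\qquad (xa)^*=xa
\end{equation}
have a solution $x\in S$. The solution is unique, and is the \emph{Moore--Penrose inverse} $a^+$. If $aa^*a=a$ for all $a\in S$, then $S$ is a \emph{regular $*$-semigroup} \cite{NS}, and in this case $a^+=a^*$. Abstract groups are regarded as regular $*$-semigroups with $g^*=g^{-1}$.

A semigroup is an \emph{epigroup} if every element has a power lying in a subgroup. Each element $a$ of an epigroup has a \emph{Drazin inverse} $a^D$, which is the unique $x$ with
\[
ax=xa,\qquad xax=x \AND a^{l+1}x=a^l \ \text{ for some $l\geq1$;}
\]
see \cite{Drazin58}. The element $aa^D$ is idempotent, and $a^ja^D$ lies in the maximal subgroup containing $aa^D$ for every $j\geq0$. Finite semigroups are epigroups, and in these $a^D$ is a power of $a$. By uniqueness, morphisms between epigroups preserve ${}^D$, and $*$-preserving morphisms between $*$-regular semigroups preserve ${}^+$.

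The two inverses are related by a formula that goes back to Cline \cite{Cline}.

\begin{lemma}\label{lem:Cline}
If $a$ is an element of a $*$-regular epigroup, and if $a^{l+1}a^D=a^l$ with $l\geq1$, then $a^D=a^l(a^{2l+1})^+a^l$.
\end{lemma}

\begin{proof}
Multiply $a^{2l+1}(a^{2l+1})^+a^{2l+1}=a^{2l+1}$ on the left and on the right by $(a^D)^{l+1}$.
\end{proof}

\subsection{Matrices}\label{subsect:mat}

We write $M_n(K)$ for the multiplicative monoid of $n\times n$ matrices over a field $K$, acting on row vectors, and $a\oplus b$ for a block-diagonal sum. This monoid is an epigroup. The ranks of $a^0,a^1,a^2,\ldots$ decrease strictly until they become constant, and for $l\geq0$ the Fitting decomposition gives
\begin{equation}\label{eq:index}
\rank(a^l)=\rank(a^{l+1}) \quad\Rightarrow\quad a^{l+1}a^D=a^l.
\end{equation}

Suppose now that $K$ is equipped with an automorphism $x\mapsto\overline x$ of order at most $2$, and let ${}^*$ denote conjugate transposition. We call $K$ \emph{$n$-proper} if $x_1\overline{x_1}+\cdots+x_n\overline{x_n}=0$ has only the zero solution in $K$. This holds precisely when $M_n(K)$ is $*$-regular; see \cite{Pearl}. Every conjugation-closed subfield of $\CC$ is $n$-proper for all $n$. Since $n\geq2$, an $n$-proper field does not have characteristic $2$. Its prime field $F$ is also $n$-proper, with the identity automorphism, so that $M_n(F)$ is closed under ${}^*$ and ${}^+$ in $M_n(K)$.

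\subsection{Identities and varieties}\label{subsect:var}

We work with three signatures:
\begin{equation}\label{eq:sig}
(\,\cdot\,,{}^+),\qquad (\,\cdot\,,{}^*,{}^+) \AND (\,\cdot\,,{}^D).
\end{equation}
Once a signature has been chosen, $\V_n(K)$ denotes the variety generated by $M_n(K)$. In the first two signatures it is understood that $K$ is $n$-proper, and we use $x^D$ as an abbreviation for the term $x^n(x^{2n+1})^+x^n$. By Lemma \ref{lem:Cline}, this term computes the Drazin inverse in any $*$-regular epigroup in which $a^{n+1}a^D=a^n$ for all $a$. The embedding $a\mapsto a\oplus0$ shows that $\V_n(K)\subseteq\V_{n+1}(K)$ whenever the latter is defined.

A variety has \emph{infinite axiomatic rank} if there is no integer $d$ for which it can be defined by identities in at most $d$ variables. Such a variety has no finite basis. If every $d$-generated subalgebra of an algebra $T$ belongs to a variety $\V$, then $T$ satisfies every identity of $\V$ in at most $d$ variables. Thus $\V$ has infinite axiomatic rank provided that for every $d$ there is such a $T$ with $T\notin\V$. This is the critical semigroup method; see \cite{Volkov01}.

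\subsection{Twisted products}\label{subsect:tw}

In \cite{EA,EGPR}, the twisted product of a commutative monoid $M$ and a monoid $S$ is the set $M\times S$ with product $(i,a)(j,b)=(i+j+\Phi(a,b)q,ab)$, where $q\in M$ is fixed and $\Phi$ is a cocycle. We need two modifications. The zero of $S$ will carry no label, and the elements of one ideal will carry labels from a non-abelian group.

Let $S$ be a regular $*$-semigroup with zero, and let $I$ be an ideal of $S$. Note that $I$ is closed under~${}^*$, as $a^*=a^*aa^*$. Let $\Phi(a,b)\in\Z_2$ be defined for all $a,b\in S$ with $ab\neq0$. Let $G$ be a group, and let $q\in G$ have order $2$. We define
\[
G\times_\Phi^qS=\{0\}\cup\big(G\times(I\setminus\{0\})\big)\cup\big(\{1,q\}\times(S\setminus I)\big),
\]
where $0=0^*$ acts as a zero, and where
\[
(g,a)(g',b)=\begin{cases}(gq^{\Phi(a,b)}g',ab)&\text{if $ab\neq0$}\\0&\text{if $ab=0$}\end{cases}
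\AND (g,a)^*=(g^{-1},a^*).
\]
The product is well defined, because $ab\notin I$ implies $a,b\notin I$. We do not yet claim that it is associative.

Let $U$ be a $*$-closed subsemigroup of $S$ containing $0$. A \emph{trivialisation} of $\Phi$ on $U$ is a pair of maps $\lambda,\rho:U\setminus\{0\}\to\Z_2$ such that, with $\omega=\lambda+\rho$, the following hold for all non-zero $a,b\in U$:
\begin{enumerate}[label=\textup{\textsf{(T\arabic*)}}]
\item \label{T1} If $ab\neq0$, then $\Phi(a,b)=\omega(a)+\omega(b)+\omega(ab)$.
\item \label{T2} If $ab\neq0$, then $\lambda(ab)=\lambda(a)$ when $a\in I$, and $\rho(ab)=\rho(b)$ when $b\in I$.
\item \label{T3} We have $\omega(a^*)=\omega(a)$, and $\lambda(a^*)=\rho(a)$ when $a\in I$.
\end{enumerate}
Conditions \ref{T1} and \ref{T3} are modelled on the equations for the map $a\mapsto k_a$ in \cite[Theorem 4.2]{EA}. Condition \ref{T2} accommodates the non-commuting labels. On $I$, the map in the next lemma plays the role of the row and column rescaling of sandwich matrices in \cite{ADV}.

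\begin{lemma}\label{lem:untwist}
Suppose $\Phi$ has a trivialisation $\lambda,\rho$ on $U$, and let $T_U$ consist of $0$ and all $(g,a)\in G\times_\Phi^qS$ with $a\in U$. Then $T_U$ is closed under $\cdot$ and ${}^*$, and
\[
0\mapsto0,\qquad (g,a)\mapsto(q^{\lambda(a)}gq^{\rho(a)},a)
\]
is an injection of $T_U$ into the Rees quotient $(G\times S)/(G\times\{0\})$ that preserves $\cdot$ and ${}^*$.
\end{lemma}

\begin{proof}
Closure and injectivity are clear, and zero products are preserved. If $(g,a),(g',b)\in T_U$ and $ab\neq0$, then we must show that
\[
q^{\lambda(a)}\,g\,q^{\rho(a)+\lambda(b)}\,g'\,q^{\rho(b)}=q^{\lambda(ab)}\,g\,q^{\Phi(a,b)}\,g'\,q^{\rho(ab)}.
\]
By \ref{T1}, the three exponents on the left have the same sum as those on the right. If $a\in I$, then the first exponents agree by \ref{T2}. If $a\notin I$, then $g$ commutes with $q$, and on both sides we absorb the first power of $q$ into the middle one. We treat $b$ and the last exponents in the same way. The outer exponents now agree, and hence so do the middle ones.

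For the involution we need $q^{\lambda(a^*)}g^{-1}q^{\rho(a^*)}=q^{\rho(a)}g^{-1}q^{\lambda(a)}$. If $a\in I$, this is \ref{T3} applied to $a$ and $a^*$. Otherwise $g$ commutes with $q$, and it follows from $\omega(a^*)=\omega(a)$.
\end{proof}

\section{Monoids of arrays}\label{sect:S}

We now construct the monoid that will be twisted. Section \ref{subsect:arrays} introduces a group $H$ with one long defining relation. In Section \ref{subsect:SL} we place $H$ in rank $2$ of a monoid $S$, and in Section \ref{subsect:Phi} we use the long relation to define a twisting of $S$.

Throughout the section we fix an odd integer $k\geq9$, and a field $F$ with more than two elements. We also fix $t\in F$ with $t\neq0$ and $1+t^2\neq0$, taking $t=1$ unless $F$ has characteristic $2$, in which case any $t\notin\{0,1\}$ will do. For matrices over $F$, the symbol ${}^*$ denotes transposition.

\subsection{Arrays}\label{subsect:arrays}

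Consider the matrices
\[
p=\mat1000,\qquad r=\mat1tt{-1} \AND s=\mat{-t}11t.
\]
We have $r^2=s^2=(1+t^2)1$ and $rs=-sr=(1+t^2)\smat01{-1}0$. So, modulo non-zero scalars, $V=\{1,r,s,rs\}$ is a Klein $4$-group, each of whose elements is fixed by ${}^*$. The first rows of these four elements are proportional to
\begin{equation}\label{eq:rows}
(1,0),\qquad(1,t),\qquad(-t,1)\AND(0,1),
\end{equation}
no two of which are proportional to each other. Let
\[
\Lambda=\big\{\chi=(\chi_1,\ldots,\chi_k)\in\{1,r,s\}^k:\chi_1\cdots\chi_k=1\text{ in }V\big\}.
\]

An \emph{array} is a family $(a_\chi)_{\chi\in\Lambda}$ of matrices over $F$ of a common size, subject to two identifications. First, each coordinate $a_\chi$ is taken only up to a non-zero scalar. Second, all families of a given size with at least one zero coordinate are identified, and denoted by $0$. Arrays are multiplied and transposed coordinatewise, and a single matrix is regarded as a constant array. We write $\Arr_n$ for the monoid of $n\times n$ arrays.

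The identifications are compatible with ${}^D$, since $0^D=0$ and $(\gamma a)^D=\gamma^{-1}a^D$ for a non-zero scalar~$\gamma$. The same is true of ${}^+$ when $F$ is $n$-proper. So $\Arr_n$ is a homomorphic image of $M_n(F)^\Lambda$, and
\begin{equation}\label{eq:Arr}
\Arr_n\in\V_n(F)\qquad\text{in each signature for which $\V_n(F)$ is defined.}
\end{equation}

For $1\leq i\leq k$, let $z_i$ be the $2\times2$ array whose $\chi$-coordinate is $\chi_i$. We define
\[
H=\la z_1,\ldots,z_k\ra\leq V^\Lambda \AND \Delta=\{1,z_1,\ldots,z_k\}.
\]
Thus $H$ is an elementary abelian $2$-group, and $h^*=h$ for all $h\in H$. For $A\subseteq\{1,\ldots,k\}$ we write $z_A=\prod_{i\in A}z_i$.

\begin{lemma}\label{lem:H}\leavevmode
\begin{enumerate}
\item \label{H1} We have $z_A=1$ if and only if $|A|\in\{0,k\}$. In particular, $|H|=2^{k-1}$.
\item \label{H2} For $h\in H$ we have $php=p$ if $h\in\Delta$, and $php=0$ otherwise.
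\item \label{H3} For $h,h'\in H$, the array $hph'$ is non-zero, and determines $h$ and $h'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{H1}. The definition of $\Lambda$ gives $z_1\cdots z_k=1$. If $0<|A|<k$, let $\chi$ have the entry $r$ at one position in $A$ and at one position outside $A$, and $1$ elsewhere. Then $\chi\in\Lambda$, and the $\chi$-coordinate of $z_A$ is $r$.

\medskip\noindent\ref{H2}. By \eqref{eq:rows}, we have $php=0$ if some coordinate of $h$ is $rs$, and $php=p$ otherwise. No element of $\Delta$ has such a coordinate. If $h=z_A\notin\Delta$, then $2\leq|A|\leq k-2$. Let $\chi$ have the entries $r$ and $s$ at two positions in $A$, the entries $r$ and $s$ at two positions outside $A$, and $1$ elsewhere. Then $\chi\in\Lambda$, and the $\chi$-coordinate of $h$ is $rs$.

\medskip\noindent\ref{H3}. In each coordinate, the row space of $hph'$ is spanned by the first row of $h'$. This determines $h'$ by \eqref{eq:rows}, and we recover $h$ by transposing.
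\end{proof}

\subsection{The monoids}\label{subsect:SL}

Let $\varepsilon_0,\varepsilon_1,\ldots,\varepsilon_{n-1}$ be the standard basis of row vectors. For $1\leq i\leq n-1$, let $E_i$ be the $2\times n$ matrix with rows $\varepsilon_0$ and $\varepsilon_i$. Let $R$ be the monoid of $n\times n$ partial permutation matrices $\sigma$ with $\varepsilon_0\sigma=\varepsilon_0$. It is closed under ${}^*$, and for $\sigma\in R$ we have
\begin{equation}\label{eq:E}
E_iE_j^*=\begin{cases}1&\text{if $i=j$}\\p&\text{if $i\neq j$}\end{cases}
\AND
E_i\sigma=\begin{cases}E_j&\text{if $\varepsilon_i\sigma=\varepsilon_j$}\\pE_i&\text{if $\varepsilon_i\sigma=0$.}\end{cases}
\end{equation}
For a subgroup $L$ of $H$ we define the following finite subset of $\Arr_n$:
\[
S_L=\{0\}\cup R\cup\{E_i^*mE_j: m\in L\cup LpL,\ 1\leq i,j\leq n-1\}.
\]
We abbreviate $S_H$ to $S$. All coordinates of a non-zero element $a\in S$ have the same rank, which we call the \emph{rank} of $a$, and we give $0$ rank $0$. The elements of $R$ of rank at most $2$ are the matrices $E_i^*E_j$ and $E_1^*pE_1$. So a non-zero element of $S_L$ either has the form $E_i^*mE_j$, or else belongs to $R$ and has rank at least $3$.

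Let $P$ be the $n\times2$ matrix whose first row is $(1,0)$, and whose other rows are $(0,1)$. Then $E_jP=1$ for all $j$. Hence an element $a=E_i^*mE_j$ determines $m=P^*aP$, which we call the \emph{core} of $a$. The core of an element of rank at least $3$ is defined to be $1$. Using Lemma \ref{lem:H}\ref{H3}, we define $\kappa:S\setminus\{0\}\to H$ by
\[
\kappa(a)=\begin{cases}h&\text{if $a$ has core $h\in H$}\\hh'&\text{if $a$ has core $hph'$, where $h,h'\in H$.}\end{cases}
\]
Note that $\kappa(\sigma)=1$ for all $\sigma\in R$.

Products are calculated as follows. Let $a,b\in S_L$ be non-zero, with cores $m_1$ and $m_3$, and suppose they do not both have rank at least $3$. By \eqref{eq:E} and its transpose,
\begin{equation}\label{eq:ab}
ab=E_i^*\,m_1m_2m_3\,E_j\qquad\text{for some $i$ and $j$, and some $m_2\in\{1,p\}$.}
\end{equation}
Here $m_1m_2m_3$ is a word in elements of $L$ and at most three copies of $p$. We call the product of the elements of $L$ between two consecutive copies of $p$ a \emph{gap}. There are at most two gaps. By Lemma~\ref{lem:H}\ref{H2}, we have $ab=0$ unless every gap belongs to $\Delta$. If they all do, then the core of $ab$ is obtained by replacing each $pzp$ by $p$, where $z$ is a gap. When $a$ and $b$ both have rank at least $3$ we have $ab\in R$, and we say there are no gaps.

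\begin{lemma}\label{lem:SL}
If $L\leq H$, then $S_L$ is a regular $*$-monoid. For $a,b\in S_L$ with $ab\neq0$, the following hold:
\begin{enumerate}
\item \label{SL1} The gaps belong to $L\cap\Delta$, and their product is $\kappa(a)\kappa(b)\kappa(ab)$.
\item \label{SL2} If the core of $a$ belongs to $hpL$, where $h\in L$, then so does the core of $ab$. If the core of $b$ belongs to $Lph$, then so does the core of $ab$.
\end{enumerate}
\end{lemma}

\begin{proof}
The calculation above shows that $S_L$ is closed under products, and gives \ref{SL2}. It also gives \ref{SL1}, because $H$ is abelian of exponent $2$, and passing from $m_1m_2m_3$ to the core of $ab$ deletes exactly the gaps. Closure under ${}^*$ follows from $(E_i^*mE_j)^*=E_j^*m^*E_i$. Finally, $aa^*a=a$ holds in $R$, and it holds for $a=E_i^*mE_j$ because $E_iE_i^*=E_jE_j^*=1$ and $mm^*m=m$.
\end{proof}

Being finite, $S$ is closed under ${}^D$ in $\Arr_n$. When ${}^+$ is defined on $\Arr_n$, it agrees with ${}^*$ on $S$, by uniqueness in \eqref{eq:Penrose}. So \eqref{eq:Arr} gives:

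\begin{cor}\label{cor:S}
We have $S\in\V_n(F)$ in each signature for which $\V_n(F)$ is defined. \qed
\end{cor}

\subsection{The twisting}\label{subsect:Phi}

Let $I$ be the ideal of $S$ consisting of the elements of rank at most $1$. For $a,b\in S$ with $ab\neq0$, we define $\Phi(a,b)\in\Z_2$ by
\[
\Phi(a,b)=\begin{cases}1&\text{if $\kappa(a)\kappa(b)\kappa(ab)\in\{z_1,\ldots,z_k\}$}\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:gaps}
If $a,b\in S$ and $ab\neq0$, then $\Phi(a,b)$ is the number of non-identity gaps, taken modulo~$2$.
\end{lemma}

\begin{proof}
There are at most two gaps, and they belong to $\Delta$. By Lemma \ref{lem:H}\ref{H1}, and since $k>3$, neither $1$ nor any product $z_iz_j$ belongs to $\{z_1,\ldots,z_k\}$. Now apply Lemma \ref{lem:SL}\ref{SL1}.
\end{proof}

Since $k$ is odd, no morphism $H\to\Z_2$ sends every $z_i$ to $1$. This obstruction disappears as soon as one generator is left out.

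\begin{prop}\label{prop:triv}
If $L$ is a proper subgroup of $H$, then $\Phi$ has a trivialisation on $S_L$.
\end{prop}

\begin{proof}
Choose $j$ with $z_j\notin L$. Since $k-1$ is even, Lemma \ref{lem:H}\ref{H1} gives a morphism $\psi:H\to\Z_2$ with $\psi(z_j)=0$, and $\psi(z_i)=1$ for all $i\neq j$. For non-zero $a\in S_L$ define
\[
(\lambda(a),\rho(a))=\begin{cases}(\psi(h),0)&\text{if $a$ has core $h\in L$}\\(\psi(h),\psi(h'))&\text{if $a$ has core $hph'$.}\end{cases}
\]
Then $\omega(a)=\psi(\kappa(a))$. By Lemma \ref{lem:SL}\ref{SL1}, if $ab\neq0$ then $\omega(a)+\omega(b)+\omega(ab)$ is the sum of the values of $\psi$ on the gaps. No gap equals $z_j$, so this sum counts the non-identity gaps. Thus \ref{T1} follows from Lemma \ref{lem:gaps}. Condition \ref{T2} follows from Lemma \ref{lem:SL}\ref{SL2}, and \ref{T3} from $h^*=h$ and $(hph')^*=h'ph$.
\end{proof}

\section{Twisted monoids of arrays}\label{sect:T}

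We keep the notation of Section \ref{sect:S}. In addition, let $G$ be a finite dihedral group, generated by non-commuting elements $q$ and $q'$ of order $2$. Our critical monoid is
\[
T=T(k,F,G)=G\times_\Phi^qS.
\]
The rank of $(g,a)\in T$ is defined to be that of $a$, and $0$ has rank $0$. We study the small subalgebras of $T$ in Section \ref{subsect:local}, and separate $T$ from $n\times n$ matrices in Section \ref{subsect:identity}.

\subsection{Subalgebras with few generators}\label{subsect:local}

\begin{thm}\label{thm:local}
The twisted product $T$ is a finite regular $*$-monoid. If $2d+3\leq k$, then any $d$ elements of $T$ belong to a $*$-closed submonoid that embeds, as a $*$-monoid, in $(G\times S)/(G\times\{0\})$.
\end{thm}

\begin{proof}
Since $\kappa(1)=1$, we have $\Phi(1,a)=\Phi(a,1)=0$ for all $a\neq0$, so $(1,1)$ is an identity element of $T$. Now consider $d$ elements of $T$. The cores of their second coordinates involve at most $2d$ elements of $H$. These generate a subgroup $L$ of order at most $2^{2d}<2^{k-1}$, which is therefore proper. By Proposition \ref{prop:triv} and Lemma \ref{lem:untwist}, the given elements lie in the set $T_{S_L}$, which is closed under $\cdot$ and ${}^*$, and embeds in $(G\times S)/(G\times\{0\})$. The embedding fixes $(1,1)$.

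As $k\geq9$, this applies to any three elements. The axioms for regular $*$-semigroups, including associativity, involve at most three variables, and hold in the Rees quotient. Hence they hold in~$T$.
\end{proof}

We may now regard $T$ as an algebra in any of the signatures \eqref{eq:sig}. A $*$-closed submonoid of $T$ is a subalgebra in each of them, and the embeddings above preserve ${}^+$ and ${}^D$. Combining Theorem~\ref{thm:local} with Corollary \ref{cor:S}, we obtain:

\begin{cor}\label{cor:local}
Fix a signature for which $\V_n(F)$ is defined, and suppose $G\in\V_n(F)$. If $2d+3\leq k$, then every $d$-generated subalgebra of $T$ belongs to $\V_n(F)$. \qed
\end{cor}

The next lemma is the point at which the dimension enters. Here $x^0$ is the identity element.

\begin{lemma}\label{lem:powers}
Let $x\in M_n(K)$ for some field $K$, or let $x\in T$. Then
\begin{enumerate}
\item \label{pow1} $x^{n+1}x^D=x^n$,
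\item \label{pow2} either $x^{n-1}x^D=x^{n-2}$, or else $x^{n-1}x^D$ has rank at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $x\in M_n(K)$. Part \ref{pow1} follows from \eqref{eq:index}. If $x^{n-1}x^D\neq x^{n-2}$, then \eqref{eq:index} shows that
\[
n=\rank(x^0)>\rank(x^1)>\cdots>\rank(x^{n-1}),
\]
so that $\rank(x^{n-1})\leq1$. This gives \ref{pow2}.

Both parts follow for elements of $S$, by applying the matrix case in each coordinate. The equations $x^{n+1}x^D=x^n$ and $x^{n-1}x^D=x^{n-2}$ hold throughout $G$. So both parts hold in $(G\times S)/(G\times\{0\})$, and they transfer to $T$ through the embeddings of Theorem \ref{thm:local}, which preserve second coordinates.
\end{proof}

In particular, the term $x^n(x^{2n+1})^+x^n$ computes the Drazin inverse in $T$, so the convention of Section \ref{subsect:var} causes no ambiguity.

\subsection{The separating identity}\label{subsect:identity}

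Let $x,y_0,y_1,\ldots,y_k$ be variables, and define the terms
\[
\be=x^{n-1}x^D,\qquad \bff=x^{n-2},\qquad
\bu=\be\,y_1\,\be\,y_2\cdots\be\,y_k\,\be,\qquad
\bv=\be\,y_1\,\bff\,y_2\cdots\bff\,y_k\,\be.
\]
Thus $\bv$ is obtained from $\bu$ by changing the $k-1$ interior copies of $\be$ to $\bff$. When $n=2$ the factors~$\bff$ are omitted. We consider the identity
\begin{equation}\label{eq:id}
\bu\,y_0\,\bv=\bv\,y_0\,\bu.
\end{equation}

\begin{thm}\label{thm:identity}\leavevmode
\begin{enumerate}
\item \label{id1} The identity \eqref{eq:id} holds in $M_n(K)$ for every field $K$.
\item \label{id2} The identity \eqref{eq:id} fails in $T$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{id1}. Substitute matrices for the variables, and let $e$ and $f$ be the values of $\be$ and $\bff$. If $e=f$, then $\bu$ and $\bv$ have the same value. Otherwise $\rank(e)\leq1$ by Lemma \ref{lem:powers}, so every matrix of the form $eae$ is a scalar multiple of $e$. The values of $\bu$ and $\bv$ are then $\gamma e$ and $\gamma'e$ for some $\gamma,\gamma'\in K$, and both sides of \eqref{eq:id} equal $\gamma\gamma'ey_0e$.

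\medskip\noindent\ref{id2}. For $m\in H\cup HpH$ write $\la m\ra=E_1^*mE_1$. Define $\sigma\in R$ by
\[
\varepsilon_0\sigma=\varepsilon_0,\qquad \varepsilon_i\sigma=\varepsilon_{i+1}\ \text{ for $1\leq i\leq n-2$,}\AND\varepsilon_{n-1}\sigma=0.
\]
Then $\sigma^{n-2}=E_1^*E_{n-1}$ and $\sigma^{n-1}=\sigma^D=\la p\ra$. We make the substitution
\[
x=(1,\sigma),\qquad y_0=(q',\la p\ra)\AND y_i=(1,E_{n-1}^*z_iE_1)\ \text{ for $1\leq i\leq k$.}
\]
Since $\Phi$ vanishes on $R\times R$, the values of $\be$ and $\bff$ are $e=(1,\la p\ra)$ and $f=(1,E_1^*E_{n-1})$. For the same reason, $g\mapsto(g,\la p\ra)$ is an embedding of $G$ in $T$. For $1\leq i\leq k$ and $h\in H$, the definition of $\Phi$ gives
\[
ey_i=(1,\la pz_i\ra),\qquad fy_i=(1,\la z_i\ra)\AND(1,\la ph\ra)(1,\la z_i\ra)=(1,\la phz_i\ra),
\]
as $\kappa(a)\kappa(b)\kappa(ab)=1$ in each of these products. On the other hand, for the product $\la pz_i\ra\la p\ra=\la p\ra$ we have $\kappa(a)\kappa(b)\kappa(ab)=z_i$, and so $ey_ie=(q,\la p\ra)$.

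Since $e$ is idempotent and $k$ is odd, the value of $\bu$ is $(q^k,\la p\ra)=(q,\la p\ra)$. Since $z_1\cdots z_k=1$, the value of $\bv$ is $(1,\la pz_1\cdots z_k\ra)e=(1,\la p\ra)$. The two sides of \eqref{eq:id} therefore take the values
\begin{equation}\label{eq:values}
(qq',\la p\ra)\AND(q'q,\la p\ra),
\end{equation}
which are distinct.
\end{proof}

\section{Identities of generalised inverses}\label{sect:NFB}

We can now answer Question \ref{Q1}. It remains only to choose the field $F$ and the group $G$.

\subsection{The Moore--Penrose inverse}

\begin{thm}\label{thm:MP}
Let $n\geq2$, and let $K$ be an $n$-proper field, such as $\Q$, $\mathbb R$ or $\CC$. Then each of
\[
(M_n(K),\,\cdot\,,{}^+)\AND(M_n(K),\,\cdot\,,{}^*,{}^+)
\]
generates a variety of infinite axiomatic rank. In particular, neither has a finite basis of identities.
\end{thm}

\begin{proof}
Let $F$ be the prime field of $K$. It is $n$-proper, and its characteristic is not $2$. Let $G$ be the dihedral group of order $8$ generated by
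\[
q=\mat{-1}001\AND q'=\mat0110.
\]
Its elements are orthogonal, so $g\mapsto g\oplus0$ is a $*$-preserving embedding in $M_n(F)$, and $G\in\V_n(F)$. Given $d\geq3$, let $T=T(2d+3,F,G)$. By Corollary \ref{cor:local}, every $d$-generated subalgebra of $T$ belongs to $\V_n(F)\subseteq\V_n(K)$. By Theorem \ref{thm:identity}, we have $T\notin\V_n(K)$.
\end{proof}

\begin{cor}
A non-commutative finite-dimensional $C^*$-algebra has no finite basis of identities in either of the signatures $(\,\cdot\,,{}^+)$ and $(\,\cdot\,,{}^*,{}^+)$.
\end{cor}

\begin{proof}
Such an algebra is a direct product of full complex matrix algebras. It generates $\V_n(\CC)$, where $n\geq2$ is the largest size that occurs.
\end{proof}

\subsection{The Drazin inverse}

\begin{thm}\label{thm:Drazin}
Let $n\geq2$, and let $K$ be a field with more than two elements. Then $(M_n(K),\,\cdot\,,{}^D)$ generates a variety of infinite axiomatic rank. In particular, it has no finite basis of identities.
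\end{thm}

\begin{proof}
Take $F=K$. If the characteristic is not $2$, let $G$ be as in the proof of Theorem \ref{thm:MP}. In characteristic $2$, let $G$ be the dihedral group of order $6$ generated by $q=\smat1101$ and $q'=\smat0110$. In both cases $G$ embeds in $M_n(K)$, so $G\in\V_n(K)$. Corollary \ref{cor:local} and Theorem \ref{thm:identity} now apply as before.
\end{proof}

\begin{rem}
Over a finite field, Drazin inversion on $M_n(K)$ is a fixed power map. So the absence of a finite basis for finite $K$, including the two-element field, already follows from \cite{Sapir,Volkov89}. The new content of Theorem \ref{thm:Drazin} concerns infinite fields, where the purely multiplicative identities do have a finite basis.
\end{rem}

\section{Consecutive dimensions}\label{sect:next}

We now turn to Question \ref{Q2}. Throughout this section $F=\Q$, and $G=\la q,q'\ra$ is any finite dihedral group as in Section \ref{sect:T}. We first observe that
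\begin{equation}\label{eq:G}
G\in\V_n(\Q)\qquad\text{in each of the signatures \eqref{eq:sig}.}
\end{equation}
Indeed, the product of the reflections $\smat{-1}001$ and $\frac15\smat344{-3}$ has trace $-6/5$, which is not an algebraic integer. So these reflections generate an infinite dihedral group of rational orthogonal matrices, and $G$ is a quotient of this group.

The main step is the following.

\begin{thm}\label{thm:next}
In each of the signatures \eqref{eq:sig}, the monoid $T=T(k,\Q,G)$ belongs to $\V_{n+1}(\Q)$.
\end{thm}

In Section \ref{subsect:generic} we replace the $z_i$ by generic rotations, so that $\Phi$ can be read off from scalars arising in products of real matrices. In Section \ref{subsect:rep} we use the extra dimension to make these scalars non-central, which proves the theorem. Its consequences are drawn in Section \ref{subsect:cons}.

\subsection{Generic rotations}\label{subsect:generic}

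Choose real numbers $\theta_0,\theta_1,\ldots,\theta_k$ for which the $\xi_j=\tan(\theta_j/2)$ are algebraically independent over~$\Q$. The field $K_0=\Q(\xi_0,\ldots,\xi_k)\subseteq\mathbb R$ contains each $\cos\theta_j$ and $\sin\theta_j$. Writing $\ii=\sqrt{-1}$, the numbers $\zeta_j=e^{\ii\theta_j}=(1+\ii\xi_j)/(1-\ii\xi_j)$ are algebraically independent over $\Q(\ii)$. Define
\[
\tau=\mat{\cos\theta_0}{\sin\theta_0}{\sin\theta_0}{-\cos\theta_0}\AND
w_j=\mat{\cos\theta_j}{\sin\theta_j}{-\sin\theta_j}{\cos\theta_j}\ \text{ for $1\leq j\leq k$.}
\]
The group $\Gamma=\la w_1,\ldots,w_k\ra$ is free abelian on the $w_j$. In particular $-1\notin\Gamma$, and there is a surjective morphism $\pi:\Gamma\to H$ with $\pi(w_j)=z_j$.

For $w\in\Gamma$, let $c(w)$ be the top-left entry of $w$, so that $pwp=c(w)p$ as matrices. If $w=w_1^{\alpha_1}\cdots w_k^{\alpha_k}$, then in multi-index notation
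\[
c(w)=c(w^{-1})=\tfrac12(\zeta^\alpha+\zeta^{-\alpha})\neq0.
\]
Let $C$ be the subgroup of $K_0^\times$ generated by all the $c(w)$. For $\gamma\in C$ write $[\gamma]=\diag(\gamma,1)$, and let $\wh G$ be the group generated by $\tau$ and all the $[\gamma]$. Its generators are symmetric, so $\wh G$ is closed under transposition.

\begin{lemma}\label{lem:nu}
There is a surjective morphism $\nu:\wh G\to G$ such that $\nu(\mu^*)=\nu(\mu)^{-1}$ for all $\mu\in\wh G$, and such that for all $w\in\Gamma$,
\begin{equation}\label{eq:nu}
\nu([c(w)])=\begin{cases}q&\text{if $\pi(w)\in\{z_1,\ldots,z_k\}$}\\1&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We first claim that $C$ is free abelian on the numbers $\frac12(\zeta^\alpha+\zeta^{-\alpha})$, where $\alpha$ runs over the non-zero elements of $\Z^k$ up to sign. Suppose some non-empty product of non-zero powers of distinct such numbers is equal to $1$. By algebraic independence, this is an identity of rational functions in $\zeta_1,\ldots,\zeta_k$. Choose $\beta\in\Z^k$ such that the integers $|\alpha\cdot\beta|$ are non-zero and distinct for the finitely many $\alpha$ involved, and let $N$ be the largest of them. Substitute $X^{\beta_j}$ for $\zeta_j$, where $X$ is an indeterminate. At $X=\exp(\ii\pi/2N)$, exactly one of the functions $\frac12(X^{\alpha\cdot\beta}+X^{-\alpha\cdot\beta})$ vanishes. So the product has a zero or a pole there, which is a contradiction.

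Since $\pi(w)=\pi(w^{-1})$ and $c(1)=1$, the claim shows that \eqref{eq:nu} defines a morphism from $[C]=\{[\gamma]:\gamma\in C\}$ onto $\{1,q\}$.

Next we show, by the usual leading-coefficient argument, that $\wh G$ is the free product of $[C]$ and $\{1,\tau\}$. With $\eta=(1,-\ii)$, and with ${}^{\mathsf T}$ denoting transposition without conjugation, we have
\[
\tau=\tfrac12\zeta_0\,\eta^{\mathsf T}\eta+\tfrac12\zeta_0^{-1}\,\overline\eta^{\mathsf T}\overline\eta
\AND \eta[\gamma]\eta^{\mathsf T}=\gamma-1.
\]
Consider a word $[\gamma_0]\tau[\gamma_1]\tau\cdots\tau[\gamma_l]$, where $l\geq1$ and $\gamma_1,\ldots,\gamma_{l-1}\neq1$. It is a Laurent polynomial in $\zeta_0$, with matrix coefficients over $\Q(\ii,\zeta_1,\ldots,\zeta_k)$. The coefficient of $\zeta_0^l$ is
\[
2^{-l}(\gamma_1-1)\cdots(\gamma_{l-1}-1)\,[\gamma_0]\eta^{\mathsf T}\eta[\gamma_l]\neq0,
\]
so the word is not the identity matrix, as required.

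We can therefore extend $\nu$ to $\wh G$ by setting $\nu(\tau)=q'$, and the extension is surjective. The maps $\mu\mapsto\nu(\mu^*)$ and $\mu\mapsto\nu(\mu)^{-1}$ are anti-morphisms that agree on the generators, so they are equal.
\end{proof}

Now consider the following set of matrices (not arrays) in $M_n(K_0)$:
\[
\wh S=R\cup\{E_i^*mE_j:m\in\Gamma\cup\Gamma p\Gamma,\ 1\leq i,j\leq n-1\}.
\]
It is closed under ${}^*$, and $AA^*A=A$ for all $A\in\wh S$. We call a row vector \emph{standard} if it has the form $(1,0)wE_j$ with $w\in\Gamma$. Standard vectors have length $1$, and the elements of $\wh S$ of rank $1$ are precisely the matrices $u^*v$ with $u$ and $v$ standard.

A rotation is determined up to sign by the line spanned by its first row, and $-1\notin\Gamma$. Multiplying by the matrix $P$ from Section \ref{subsect:SL}, we deduce that $E_i^*wE_j$ determines $w$, that $E_i^*wpw'E_j$ determines $w$ and $w'$, and that
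\begin{equation}\label{eq:rigid}
\text{proportional standard vectors are equal, and so are proportional elements of $\wh S$.}
\end{equation}
(For elements of $R$, look at the top-left entry.) So applying $\pi$ to the rotations, and fixing $R$, gives a well-defined surjection $\pi:\wh S\to S\setminus\{0\}$. It preserves ranks and transposes.

\begin{lemma}\label{lem:lift}
Let $A,B\in\wh S$, put $a=\pi(A)$ and $b=\pi(B)$, and suppose $ab\neq0$. Then $AB=\gamma Z$ for some $\gamma\in C$ and $Z\in\wh S$ with $\nu([\gamma])=q^{\Phi(a,b)}$ and $\pi(Z)=ab$.
\end{lemma}

\begin{proof}
If $A,B\in R$, take $\gamma=1$ and $Z=AB$. Otherwise, we calculate $AB$ from \eqref{eq:E}, exactly as we calculated $ab$ in \eqref{eq:ab}. The gaps $w\in\Gamma$ in this calculation are mapped by $\pi$ to the gaps of $ab$, which belong to $\Delta$. The only difference is that each $pwp$ is now replaced by $c(w)p$. Thus $AB=\gamma Z$, where $\pi(Z)=ab$, and $\gamma$ is the product of the $c(w)$ over the gaps. Now apply \eqref{eq:nu} and Lemma \ref{lem:gaps}.
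\end{proof}

\subsection{The extra dimension}\label{subsect:rep}

For a standard vector $u$, let $\wt u=u\oplus1$. This is a $2\times(n+1)$ matrix with orthonormal rows. Let $W$ be the subset of $T\times M_{n+1}(K_0)$ consisting of the following pairs:
\begin{enumerate}[label=\textup{\textsf{(W\arabic*)}},start=0]
\item \label{W0} $(0,Y)$, for any $Y\in M_{n+1}(K_0)$,
\item \label{W1} $\big((\nu(\mu),\pi(u^*v)),\ \wt u^*\mu\wt v\big)$, for $\mu\in\wh G$ and standard vectors $u$ and $v$,
\item \label{W2} $\big((\nu([\gamma]),\pi(A)),\ \gamma A\oplus1\big)$, for $\gamma\in C$ and $A\in\wh S$ of rank at least $2$.
\end{enumerate}
If $A=u^*v$ has rank $1$, then the pair in \ref{W2} still belongs to $W$, because $\gamma u^*v\oplus1=\wt u^*[\gamma]\wt v$.

\begin{lemma}\label{lem:W}\leavevmode
\begin{enumerate}
\item \label{Wa} The set $W$ is closed under $\cdot$, ${}^*$ and ${}^+$, and it projects onto $T$.
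\item \label{Wb} The morphism $W\to S\times M_{n+1}(K_0)$ that forgets the label from $G$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{Wa}. The projection is onto because $\pi$ and $\nu$ are surjective, and $\nu([C])=\{1,q\}$. The equations \eqref{eq:Penrose} give
\[
(\wt u^*\mu\wt v)^+=\wt v^*\mu^{-1}\wt u\AND(\gamma A\oplus1)^+=\gamma^{-1}A^*\oplus1,
\]
while the transposes are $\wt v^*\mu^*\wt u$ and $\gamma A^*\oplus1$. Since $\nu(\mu^*)=\nu(\mu^{-1})=\nu(\mu)^{-1}$, and since ${}^+$ and ${}^*$ agree on $T$, the set $W$ is closed under both unary operations.

Now consider a product of two elements of $W$. If its first coordinate is $0$, then it has type \ref{W0}. Otherwise, let $A$ and $B$ be the elements of $\wh S$ from which the two factors are built, and write $AB=\gamma Z$ as in Lemma \ref{lem:lift}.

\medskip\noindent\textbf{Case 1.} Suppose both factors have type \ref{W2}, with scalars $\gamma_1$ and $\gamma_2$. Then
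\[
(\gamma_1A\oplus1)(\gamma_2B\oplus1)=\gamma_1\gamma\gamma_2Z\oplus1.
\]

\noindent\textbf{Case 2.} Suppose both have type \ref{W1}, with $A=u_1^*v_1$ and $B=u_2^*v_2$. Then $AB=(v_1u_2^*)u_1^*v_2$, so \eqref{eq:rigid} gives $Z=u_1^*v_2$ and $\gamma=v_1u_2^*$. Hence $\wt v_1\wt u_2^*=[\gamma]$, and
\[
(\wt u_1^*\mu_1\wt v_1)(\wt u_2^*\mu_2\wt v_2)=\wt u_1^*\big(\mu_1[\gamma]\mu_2\big)\wt v_2.
\]

\noindent\textbf{Case 3.} Suppose the first factor has type \ref{W2}, and the second has type \ref{W1} with $B=u^*v$. The row space of $Z$ is spanned by $v$, so \eqref{eq:rigid} gives $Z=u_1^*v$ for some standard $u_1$. Hence $Au^*=\gamma u_1^*$, and
\[
(\gamma_1A\oplus1)(\wt u^*\mu_2\wt v)=\wt u_1^*\big([\gamma_1][\gamma]\mu_2\big)\wt v.
\]
The remaining case is symmetrical.

\medskip
In every case, the label that \ref{W1} or \ref{W2} attaches to the resulting matrix is $g_1\nu([\gamma])g_2$, where $g_1$ and $g_2$ are the labels of the factors. By Lemma \ref{lem:lift}, the pair $(g_1\nu([\gamma])g_2,\pi(Z))$ is the product of the first coordinates in $T$. So the product belongs to $W$.

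\medskip\noindent\ref{Wb}. Let $((g,a),Y)\in W$. We must recover $g$ from $a$ and $Y$. The rank of $a$ tells us the type. In type \ref{W2}, the matrix $Y$ determines $\gamma A$, and hence $\gamma$ by \eqref{eq:rigid}. In type \ref{W1}, the row space of $Y$ is that of $\wt v$, and this determines $v$ by \eqref{eq:rigid}. Similarly $Y$ determines $u$, and hence $\mu=\wt uY\wt v^*$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:next}]
We begin with the signature $(\,\cdot\,,{}^*,{}^+)$. By Lemma \ref{lem:W}, $T$ is a homomorphic image of a subalgebra of $S\times M_{n+1}(K_0)$. We have $S\in\V_n(\Q)\subseteq\V_{n+1}(\Q)$ by Corollary \ref{cor:S}, so it suffices to show that $M_{n+1}(K_0)\in\V_{n+1}(\Q)$.

This is a standard specialisation argument. Suppose an identity fails under some substitution in $M_{n+1}(K_0)$. The entries of the values of its subterms form a finite set of rational functions of $\xi_0,\ldots,\xi_k$. Choose a point of $\Q^{k+1}$ at which all of them are defined, and at which the two sides remain different. Evaluation at this point preserves products and transposes, and hence the equations \eqref{eq:Penrose}. So the identity fails in $M_{n+1}(\Q)$.

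The signature $(\,\cdot\,,{}^+)$ is a reduct of the one just treated. For $(\,\cdot\,,{}^D)$, Lemmas \ref{lem:Cline} and \ref{lem:powers} show that the term $x^{n+1}(x^{2n+3})^+x^{n+1}$ computes the Drazin inverse in both $M_{n+1}(\Q)$ and $T$.
\end{proof}

\subsection{Consequences}\label{subsect:cons}

For the last two theorems we fix one of the signatures \eqref{eq:sig}, and a field $K$ of characteristic $0$. If the signature includes ${}^+$, we assume that $K$ is $(n+1)$-proper. The fields $\Q$, $\mathbb R$ and $\CC$ are allowed in all three signatures.

\begin{thm}\label{thm:relative}
For $n\geq2$, the variety $\V_n(K)$ cannot be defined within $\V_{n+1}(K)$ by identities in a bounded number of variables.
\end{thm}

\begin{proof}
Given $d\geq3$, let $T=T(2d+3,\Q,G)$. Then $T\in\V_{n+1}(K)$ by Theorem \ref{thm:next}. By \eqref{eq:G} and Corollary \ref{cor:local}, $T$ satisfies every identity of $\V_n(K)$ in at most $d$ variables. But $T\notin\V_n(K)$, by Theorem \ref{thm:identity}.
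\end{proof}

Letting the group vary along with $k$ makes the critical monoids independent of each other.

\begin{thm}\label{thm:continuum}
For $n\geq2$, the set of all subsets of $\{1,2,3,\ldots\}$, ordered by inclusion, order-embeds in the interval of varieties between $\V_n(K)$ and $\V_{n+1}(K)$. In particular, this interval has cardinality $2^{\aleph_0}$.
\end{thm}

\begin{proof}
Let $\ell_1<\ell_2<\cdots$ be the odd primes, and let $G_j$ be dihedral of order $2\ell_j$. Put $k_1=9$ and $k_{j+1}=2k_j+7$, and let $T_j=T(k_j,\Q,G_j)$. Write $\ba_j=\bb_j$ for the identity \eqref{eq:id} with $k=k_j$, let $N_j=2\ell_1\cdots\ell_{j-1}$, and consider the identity
\begin{equation}\label{eq:idj}
(\ba_j\bb_j^D)^{N_j}=\ba_j\ba_j^D.
\end{equation}
It holds in $M_n(K)$ by Theorem \ref{thm:identity}\ref{id1}, as $aa^D$ is always idempotent. We claim that it holds in $T_i$ if and only if $i\neq j$.

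\medskip\noindent\textbf{Case 1.} Suppose $i>j$. The identity has $d=k_j+2$ variables, and $2d+3\leq k_i$. So it holds in $T_i$ by \eqref{eq:G} and Corollary \ref{cor:local}.

\medskip\noindent\textbf{Case 2.} Suppose $i=j$. Under the substitution that gave \eqref{eq:values}, the two sides of \eqref{eq:idj} have labels $(qq')^{2N_j}$ and $1$. These differ, because $qq'$ has order $\ell_j$, which does not divide $2N_j$.

\medskip\noindent\textbf{Case 3.} Suppose $i<j$, and consider any substitution in $T_i$. If $\be$ and $\bff$ have the same value, then so do $\ba_j$ and $\bb_j$, and \eqref{eq:idj} is satisfied. So by Lemma \ref{lem:powers} we may assume that the value of $\be$ has rank at most $1$. The monoid $S$ underlying $T_i$ satisfies $\ba_j=\bb_j$, by Corollary \ref{cor:S} and Theorem \ref{thm:identity}\ref{id1}. Hence the values of $\ba_j$ and $\bb_j$ are both zero or both non-zero, and we may assume the latter.

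The value of $\be$ is then $(g,a)$ for some $a$ of rank $1$. Working in each coordinate, we have $aSa\subseteq\{a,0\}$. Since $(g,a)$ lies in a subgroup of $T_i$, we have $a^2\neq0$, and so $a^2=a$. Thus $G_i\times\{a\}$ is a subsemigroup of $T_i$, and $(g',a)\mapsto g'q^{\Phi(a,a)}$ is an isomorphism from it to $G_i$. The terms $\ba_j$ and $\bb_j$ begin and end with $\be$, so their values lie in this group. Its order $2\ell_i$ divides $N_j$, and hence both sides of \eqref{eq:idj} equal its identity element.

\medskip
With the claim proved, for $J\subseteq\{1,2,3,\ldots\}$ let $\V^J$ be the variety generated by $M_n(K)$ and the $T_j$ with $j\in J$. By Theorem \ref{thm:next}, it lies between $\V_n(K)$ and $\V_{n+1}(K)$. It satisfies \eqref{eq:idj} if and only if $j\notin J$. Therefore $\V^J\subseteq\V^{J'}$ if and only if $J\subseteq J'$. Finally, there are at most $2^{\aleph_0}$ varieties in a finite signature.
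\end{proof}

\end{document}
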